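\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\al}{\mathbf{a}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Short Proof that Smooth Mechanisms Compose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Syrgkanis and Tardos proved that a market assembled from smooth mechanisms, run simultaneously or in sequence, is again smooth, and hence approximately efficient in its correlated and Bayes-Nash equilibria. Their proof consists of four arguments, one for each way of composing and one for each kind of equilibrium. We obtain the same theorem, with the same constants, from two short arguments.

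The main saving is in the Bayesian setting. We bound the interim utilities at one fixed valuation profile and average only at the end, so no fictitious types have to be sampled or exchanged with real ones. The proof also gives a little more. The guarantee holds for all communication equilibria, and it holds against the expected optimum under every distribution that has the same marginals as the prior.
\end{abstract}

\section{Introduction}

This paper seeks a short route from the smoothness of individual mechanisms to the efficiency of a market built out of them. That the first implies the second is the main theorem of Syrgkanis and Tardos \cite{ST13}. It has become a standard tool, since it reduces the analysis of many auctions with private values to one inequality about a single auction with known values. We ask:
\begin{quote}
\emph{How much work does the passage from local smoothness to global efficiency really take?}
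\end{quote}

Smoothness provides a good deviation for each valuation profile, and a player in a Bayesian game does not know the profile. The proof in \cite{ST13} therefore builds a deviation that she can carry out. She samples a fictitious type for every player, bluffs by starting from the action of her own fictitious type, and deviates as if the other samples were real. An exchange of real and fictitious types then makes the players' inequalities fit together.

This construction can be skipped. A best response is at least as good as \emph{every} mixed action, including one picked by an analyst who has a whole valuation profile in mind.

\paragraph{Our Results}
We give a self-contained proof of the following theorem of \cite{ST13}, stated precisely as Corollary~\ref{cor:main}. A simultaneous composition of $(\lambda,\mu)$-smooth mechanisms is $(\lambda,\mu)$-smooth for XOS valuations, and a sequential composition is $(\lambda,\mu+1)$-smooth for unit-demand valuations. Their correlated and mixed Bayes-Nash equilibria achieve at least $\lambda/\max\{1,\mu\}$ and $\lambda/(\mu+1)$ of the optimal welfare, respectively.

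\textbf{Efficiency without Sampling.}
Fix an equilibrium with expected revenue $R$, in which type $v_i$ of player $i$ has expected utility $U_i(v_i)$. Smoothness gives at once that
\[
\textstyle\sum_i U_i(v_i)+\mu R\ \ge\ \lambda\,\opt(v)\qquad\text{for every profile of types } v,
\]
and the welfare bound is the average of this inequality. The same lines serve for both kinds of equilibrium (Theorem~\ref{thm:eff}).

\textbf{One Composition Argument.}
We treat mechanisms that run in rounds, and show that composing them costs at most the revenue collected before the last round (Theorem~\ref{thm:comp}). This cost is zero for simultaneous composition and at most the total revenue for sequential composition. With a single round, our computation is the one in \cite{ST13}, and we claim no saving on that step alone. The gain is that one further inequality lets it replace their separate sequential proof.

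\textbf{By-products.}
The left side of the inequality above is a sum of functions of single types. We may therefore average it over any joint distribution with the right marginals, which gives a stronger benchmark. The proof also covers all communication equilibria. We do not treat the extensions in \cite{ST13} to weak smoothness and budgets.

\paragraph{Related Work}
Smooth games are due to Roughgarden \cite{R09}. Sampling fictitious types goes back to Christodoulou, Kov\'acs and Schapira \cite{CKS08}, and was turned into general extension theorems by Roughgarden \cite{R12} and Syrgkanis \cite{S12}. The survey of Roughgarden, Syrgkanis and Tardos \cite{RST17}, the simplest general account we know, also proceeds by sampling. The definitions below come from \cite{ST13}, as does the idea of combining mechanisms in rounds. The deviation that waits for the right round is taken from \cite{ST12,ST13}.

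Two earlier arguments are close to our efficiency proof. Hartline, Hoy and Taggart \cite{HHT14} bound interim utilities type by type and then compare threshold bids with revenue; see also the review by Hartline \cite{H26}. Their framework is for single-dimensional agents. We use the same interim viewpoint for arbitrary smooth mechanisms, where no thresholds are needed. Nguyen \cite{N19} derives a Bayesian bound for smooth auctions by constructing, from the equilibrium, a feasible dual solution of a configuration linear program. The inequality displayed above can be read as dual feasibility, but we need neither the program nor its dual.

Fujii \cite{F23} extends the bound of \cite{ST13} to those communication equilibria that are strategy representable, and in \cite{F25} treats all communication equilibria of valid utility games. Our Remark~2 needs no representability assumption.

\section{Composition Framework}

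\textbf{Mechanisms.}
There are $n$ players. A mechanism has an action set $\A_i$ for each player and a set $\X\subseteq\times_i\X_i$ of feasible outcomes. It maps an action profile $a$ to an outcome $X(a)\in\X$ and to payments $P_i(a)\ge0$. Its revenue is $P(a)=\sum_iP_i(a)$. A player with valuation $v_i:\X_i\to\R_+$ has utility
\[
u_i^{v_i}(a)=v_i(X_i(a))-P_i(a),
\]
and we use the same symbol for expected utility when actions are randomized. As in \cite{ST13}, a player can always \emph{withdraw}, in which case she pays nothing. We take all functions to be measurable and all expectations that appear to be finite.

A \emph{deviation} of player $i$ is a randomized map $\sigma_i:\A_i\to\A_i$ that uses private coins.

\textbf{Composition in Rounds.}
Let $\M_1,\dots,\M_m$ be mechanisms, with the data of $\M_j$ marked by a superscript $j$. They are partitioned into consecutive rounds, and the mechanisms of a round run at the same time. Before each round, each player observes some function of the actions taken in earlier rounds. These functions are arbitrary and may differ between players.

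An action of player $i$ in the \emph{global mechanism} is a plan $a_i$, which names her action in each $\M_j$ as a function of what she has observed by then. A profile $a$ of plans determines, round by round, the action profile $a^j$ played in each $\M_j$. The global mechanism has feasible outcomes $\times_j\X^j$, allocates $(X_i^j(a^j))_j$ to player $i$, and charges her $P_i(a)=\sum_jP_i^j(a^j)$.

Let $Q_i(a)$ be the part of $P_i(a)$ charged before the last round, and let $Q=\sum_iQ_i$, so that $0\le Q\le P$. \emph{Simultaneous composition} is the case of one round, where $Q=0$. \emph{Sequential composition} is the case of one mechanism per round.

\textbf{Efficiency Measure.}
The welfare of an outcome $x$ is $\sum_iv_i(x_i)$. Its maximum over feasible outcomes is $\opt(v)$, which we assume is attained, as in \cite{ST13}. The welfare of $X(a)$ equals the total utility plus the revenue.

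\section{Valuations across Mechanisms}
\label{sec:val}

For each player $i$ and mechanism $\M_j$, fix a class $\V_i^j$ of valuations on $\X_i^j$. A valuation $v_i$ on $\times_j\X_i^j$ is \emph{XOS} if it is a pointwise maximum of functions $\sum_jw_i^j(x_i^j)$ with components $w_i^j\in\V_i^j$. It is \emph{unit-demand} if $v_i(x_i)=\max_jv_i^j(x_i^j)$ with $v_i^j\in\V_i^j$. One definition covers both.

\begin{defn}[XOS by Rounds]\label{def:xos}
A valuation $v_i$ is XOS by rounds if for every allocation $x_i$ there are a round $r$ and components $w_i^j\in\V_i^j$, $j\in[m]$, with $w_i^j=0$ for all $\M_j$ outside round $r$, such that
\begin{equation}\label{eq:xos}
\textstyle v_i(y_i)\ \ge\ \sum_jw_i^j(y_i^j)\quad\text{for all }y_i,\text{ with equality at }y_i=x_i.
\end{equation}
\end{defn}

With one round, this is the definition of XOS. Unit-demand valuations qualify whenever each $\V_i^j$ contains the zero valuation: keep a component $v_i^j$ that attains the maximum at $x_i$, and set the others to zero.

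The simultaneous theorem of \cite{ST13} takes an XOS representation as a hypothesis. Their informal statement speaks of \emph{fractionally subadditive} valuations. These satisfy $v_i(x_i)\le\sum_\ell\alpha_\ell v_i(y_\ell)$ for every finite family of allocations $y_\ell$ and weights $\alpha_\ell\ge0$ such that $\sum_{\ell:\,y_\ell^j=x_i^j}\alpha_\ell\ge1$ for all $j$. The following known lemma connects the two statements. It is not used in our main proofs, and we prove it in the Appendix for completeness.

\begin{lemma}[\cite{Fe06,ST13}]\label{lem:frac}
A fractionally subadditive valuation is XOS with single-minded components, that is, components that are nonzero on at most one allocation.
\end{lemma}

\section{Smooth Mechanisms}

\begin{defn}[Smooth Mechanism \cite{ST13}]
Let $\lambda,\mu\ge0$. A mechanism is $(\lambda,\mu)$-smooth on valuation classes $\V_1,\dots,\V_n$ if for every $v\in\times_i\V_i$ there are deviations $\sigma_1,\dots,\sigma_n$ such that
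\begin{equation}\label{eq:smooth}
\textstyle\sum_iu_i^{v_i}(\sigma_i(a_i),a_{-i})\ \ge\ \lambda\,\opt(v)-\mu P(a)\quad\text{for all action profiles }a.
\end{equation}
\end{defn}

\textbf{Equilibria.}
The players' types $v_i\in\V_i$ are drawn independently from distributions $F_i$. Full information is the case of one type per player. Fix a correlated equilibrium of a full information game, or a mixed Bayes-Nash equilibrium. Let $\al$ be the random action profile it produces, where the randomness includes the draw of the types. Let $U_i(v_i)$ be the equilibrium expected utility of player $i$ when her type is $v_i$. For every type $v_i$ and every deviation $\sigma_i$,
\begin{equation}\label{eq:eq}
U_i(v_i)\ \ge\ \E_{\al}\big[u_i^{v_i}(\sigma_i(\al_i),\al_{-i})\big].
\end{equation}
Here $v_i$ is a constant, and $\al$ is not conditioned on it.

For a correlated equilibrium, \eqref{eq:eq} is the definition. In a Bayes-Nash equilibrium, $\al_i$ and $\al_{-i}$ are independent, so $\sigma_i(\al_i)$ is just a mixed action played against $\al_{-i}$. Every type of player $i$ faces this same distribution of $\al_{-i}$ and best responds to it, which gives \eqref{eq:eq}.

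\begin{theorem}[Efficiency]\label{thm:eff}
In a $(\lambda,\mu)$-smooth mechanism, every equilibrium as above has expected welfare at least
\[
\frac{\lambda}{\max\{1,\mu\}}\;\E[\opt(\z)],
\]
where $\z$ is any random profile of types with $\z_i\sim F_i$ for each $i$. In particular, $\z$ may be drawn from the prior $\times_iF_i$.
\end{theorem}

\begin{proof}
Let $R=\E[P(\al)]$. Fix a profile $v$ of types, and take the deviations that smoothness provides for $v$. By \eqref{eq:eq} and \eqref{eq:smooth},
\[
\textstyle\sum_iU_i(v_i)\ \ge\ \E_{\al}\big[\sum_iu_i^{v_i}(\sigma_i(\al_i),\al_{-i})\big]\ \ge\ \lambda\,\opt(v)-\mu R.
\]
The outer inequality holds for every $v$, so we may put $v=\z$ and take expectations. This gives $U+\mu R\ge\lambda\,\E[\opt(\z)]$, where $U=\sum_i\E[U_i(\z_i)]$ is the total expected utility in equilibrium. We have $R\ge0$, and $U\ge0$ because players can withdraw. Hence the expected welfare $U+R$ satisfies $\max\{1,\mu\}(U+R)\ge U+\mu R$.
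\end{proof}

\textbf{Remark 1.}
The mixed action $\sigma_i(\al_i)$ is the counterpart of the bluff in \cite{ST13}. Here it is only a test action in a best-response inequality, so no player has to find it from her own information. The deviations also drop out before we average over $v$, so they need not be chosen measurably in $v$.

\textbf{Remark 2.}
In a \emph{communication equilibrium}, the players report types to a mediator, who privately recommends actions. No type $v_i$ gains by reporting some $t_i$ and applying some $\sigma_i$ to her recommendation. Average this constraint over $t_i\sim F_i$. Since types are independent, the recommended profile then has the distribution of $\al$, and we get \eqref{eq:eq}. So Theorem~\ref{thm:eff} holds for every communication equilibrium.

\section{Composition Theorems}

\begin{theorem}[Composition in Rounds]\label{thm:comp}
Suppose that each $\M_j$ is $(\lambda,\mu)$-smooth on $(\V_i^j)_i$, and that each $v_i$ is XOS by rounds. Then the global mechanism has deviations $\sigma_1,\dots,\sigma_n$ such that, for all profiles $a$ of plans,
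\[
\textstyle\sum_iu_i^{v_i}(\sigma_i(a_i),a_{-i})\ \ge\ \lambda\,\opt(v)-\mu P(a)-Q(a).
\]
\end{theorem}

\begin{proof}
Let $x$ be an optimal outcome for $v$. For each $i$, take the round $r_i$ and the components $w_i^j$ that Definition~\ref{def:xos} provides at $x_i$. For each $j$, take the deviations $\sigma_i^j$ that smoothness of $\M_j$ provides for the profile $(w_i^j)_i$. Given $a$, let $g_i^j$ be the utility in $\M_j$ of player $i$, with valuation $w_i^j$, at $(\sigma_i^j(a_i^j),a_{-i}^j)$. Since $x^j$ is feasible in $\M_j$,
\begin{equation}\label{eq:sum}
\textstyle\sum_j\sum_ig_i^j\ \ge\ \sum_j\big(\lambda\sum_iw_i^j(x_i^j)-\mu P^j(a^j)\big)\ =\ \lambda\,\opt(v)-\mu P(a).
\end{equation}

Let $\sigma_i(a_i)$ be the plan that follows $a_i$ before round $r_i$, applies $\sigma_i^j$ to the action that $a_i$ prescribes in each $\M_j$ of round $r_i$, and withdraws afterwards. Against $a_{-i}$, this plan changes nothing before round $r_i$. So player $i$ pays at most $Q_i(a)$ before that round, each $\M_j$ of that round is played at $(\sigma_i^j(a_i^j),a_{-i}^j)$, and she pays nothing later. By \eqref{eq:xos},
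\[
u_i^{v_i}(\sigma_i(a_i),a_{-i})\ \ge\sum_{j\text{ in round }r_i}g_i^j-Q_i(a)\ \ge\ \sum_jg_i^j-Q_i(a).
\]
The second inequality holds because outside round $r_i$ we have $w_i^j=0$, and so $g_i^j\le0$. Sum over $i$ and apply \eqref{eq:sum}.
\end{proof}

\begin{corollary}[Syrgkanis and Tardos \cite{ST13}]\label{cor:main}
Let each $\M_j$ be $(\lambda,\mu)$-smooth on $(\V_i^j)_i$.
\begin{enumerate}
\item[(a)] The simultaneous composition is $(\lambda,\mu)$-smooth on XOS valuations with components in $\V_i^j$. These include all fractionally subadditive valuations if the classes $\V_i^j$ contain the single-minded ones.
\item[(b)] If each $\V_i^j$ contains the zero valuation, the sequential composition is $(\lambda,\mu+1)$-smooth on unit-demand valuations, whatever the players observe between rounds.
\end{enumerate}
Every correlated equilibrium, and every mixed Bayes-Nash equilibrium with independent types, achieves at least $\lambda/\max\{1,\mu\}$ of the expected optimal welfare in case (a), and at least $\lambda/(\mu+1)$ in case (b).
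\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:comp} with $Q=0$ in (a) and $Q\le P$ in (b), and then Theorem~\ref{thm:eff}. The second sentence of (a) is Lemma~\ref{lem:frac}.
\end{proof}

\textbf{Remark 3.}
The zero valuation is not mentioned in the statement of the sequential theorem in \cite{ST13}. Their proof uses it, and it cannot be dropped. Take players $0,1,\dots,m$ with $m\ge2$. Item $j$ can feasibly go to any one player, but $\M_j$ gives it free of charge to player $0$ unless she withdraws, and never gives it to anyone else. Let each class $\V_i^j$ be a singleton, in which item $j$ is worth $1$ to players $0$ and $j$ and nothing to the rest. Each $\M_j$ is $(1,0)$-smooth. With unit-demand valuations the optimum is $m$, while there is no revenue and the players' deviations earn at most $1$ in total. So the composition is not $(1,1)$-smooth.

\section{An Application: Item Auctions}

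The single-item first price auction is $(1-1/e,1)$-smooth \cite{ST13}. Our theorems therefore recover the guarantees of $1-1/e$ for simultaneous first price auctions with XOS bidders and $\frac12(1-1/e)$ for sequential ones with unit-demand bidders. Both now hold against every joint distribution of values with the given marginals.

This benchmark can be strictly larger than the usual one, as in the standard example for the correlation gap \cite{ADSY10}. Let each of $n\ge2$ bidders independently value a single item at $1$ with probability $1/n$, and at $0$ otherwise. No mechanism has expected welfare above $1-(1-1/n)^n$. But if $\z$ gives value $1$ to exactly one uniformly random bidder, then $\E[\opt(\z)]=1$. By Theorem~\ref{thm:eff}, any $(\lambda,\mu)$-smooth single-item mechanism that has an equilibrium for this prior must satisfy
\[
\frac{\lambda}{\max\{1,\mu\}}\ \le\ 1-\Big(1-\frac1n\Big)^n .
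\]
The right side tends to $1-1/e$, the constant attained by the first price auction.

\appendix
\section{Omitted Proofs}

\subsection{Section \ref{sec:val}: Valuations across Mechanisms}

The argument is the duality proof of \cite{Fe06,ST13}, phrased so that the allocation spaces may be infinite. We use the Hahn--Banach theorem in the following form. If $N:\R^m\to\R$ is subadditive and positively homogeneous, and $c_0\in\R^m$, then some $t\in\R^m$ satisfies $t\cdot c\le N(c)$ for all $c$, with equality at $c_0$.

\begin{proof}[Proof of Lemma \ref{lem:frac}]
Drop the index $i$ and fix an allocation $x$. For $c\in\R^m$, let $N(c)$ be the infimum of $\sum_\ell\alpha_\ell v(y_\ell)$ over finite families with $\alpha_\ell\ge0$ and $\sum_{\ell:\,y_\ell^j=x^j}\alpha_\ell\ge c_j$ for all $j$. Then $N$ is nonnegative, and it is finite because a multiple of $x$ is such a family. Joining and scaling families shows that $N$ is subadditive and positively homogeneous. Fractional subadditivity says that $N(\mathbf 1)\ge v(x)$, where $\mathbf 1$ is the all-ones vector.

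Take $t$ as above for $c_0=\mathbf 1$. For the $j$-th unit vector $e_j$ we have $-t_j\le N(-e_j)=0$, so $t_j\ge0$. For any allocation $y$, let $c$ be the indicator vector of $\{j:y^j=x^j\}$. The family consisting of $y$ with weight $1$ gives
\[
\textstyle\sum_{j:\,y^j=x^j}t_j\ \le\ N(c)\ \le\ v(y).
\]
At $y=x$ the left side is $N(\mathbf 1)\ge v(x)$, so equality holds. Let $w^j$ have value $t_j$ at $x^j$ and $0$ elsewhere. These single-minded components satisfy \eqref{eq:xos} at $x$. Since $x$ was arbitrary, $v$ is XOS.
\end{proof}

\end{document}
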